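# Sharp Chern class inequalities for polarized manifolds without very ampleness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zheng proved a family of Chern class inequalities for a projective manifold with a very ample line bundle. These inequalities can fail for ample line bundles, even globally generated ones. We extend the family to all ample line bundles, with a sharp correction term, and determine the equality case in every codimension. We also prove sharp upper bounds for the Chern classes of the jet bundle of an ample and globally generated line bundle. For manifolds with ample and globally generated canonical bundle $K$, this gives the exact maximum of $(-1)^kc_kK^{n-k}/K^n$ for every $k$. In particular, the Li–Zheng reverse Miyaoka–Yau constant, of order $n^4/2$, is replaced by the optimal constant $(3n^2+11n+12)/2$.

## 1. Introduction

Throughout, $X$ is a connected complex projective manifold of dimension $n\ge2$, with canonical bundle $K$ and an ample line bundle $L$. Let $J=J^1L$ be the bundle of first jets of $L$. Define classes $s_i$ by $\sum s_i=c(T_X)^{-1}$, so that $s_1=K$ and $s_2=K^2-c_2(X)$.

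For $\alpha\in H^{2k}(X,\mathbb R)$ we write $\alpha\ge0$ if $\alpha$ is *pseudoeffective*, that is, a limit of classes of effective real algebraic cycles. Such a class has nonnegative intersection with any product of $n-k$ nef divisor classes or Kähler classes.

### 1.1. Known results

For **very ample** $L$, Li and Zheng [LZ1, Theorem 2.1] proved that

$$\sigma_k:=\sum_{i=0}^k\binom{n+k}{k-i}s_iL^{k-i}\tag{1}$$

is represented by a nonnegative form. They showed that $\sigma_2=0$ exactly for $(\mathbb P^n,\mathcal O(1))$ and for hypersurfaces [LZ1, Theorem 2.2]. In [LZ2] they treated the equality case for $k=3$, and for $k=4$ when $n\ge5$.

For ample and globally generated $L$, they passed to the very ample bundle $K+(n+2)L$. With $R=K+(n+1)L$, this gives [LZ1, §2]

$$\big(2(n+1)c_2-nK^2\big)R^{n-2}\le (n+2)^3R^n.\tag{2}$$

If $K$ is ample and globally generated, it gives the reverse Miyaoka–Yau inequality

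$$c_2K^{n-2}\le \frac{(n+2)^5+n}{2(n+1)}K^n.\tag{3}$$

Du and Sun [DS] bounded all Chern ratios when $\pm K$ is ample, also by passing to a very ample multiple. Sun [Su] and Kanazawa [Ka] obtained further inequalities for very amply polarized threefolds. The results of [LZ1] on nef vector bundles, which we do not discuss, were strengthened in [Li].

For ample and globally generated $L$, the nonnegativity of $c_n(J)$ and the degeneracy loci used in Section 5 go back at least to Lanteri, Palleschi and Sommese [LPS]. I know of no earlier sharp version of (1), (2) or (3) in arbitrary dimension without very ampleness.

### 1.2. New results

Choose sections $f_i\in H^0(X,a_iL)$, for $0\le i\le n$ and $a_i\ge1$, with no common zero. Such sections exist for every ample $L$. If $mL$ is globally generated, one can take all $a_i=m$. Put

$$a=a_0+\dots+a_n,\qquad R=K+aL,\qquad \delta=a_0\cdots a_n\,L^n .$$

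For a $\mathbb Q$-divisor class $B$ and $1\le k\le n$, define

$$T_k(B)=\sum_{i=0}^k s_i\cdot e_{k-i}\big(a_0L,\dots,a_nL,\underbrace{B,\dots,B}_{k-1}\big),$$

where $e_l$ is the $l$-th elementary symmetric polynomial. When all $a_i=1$, we have $T_k(L)=\sigma_k$.

Let $\Sigma\subset X$ be the closed set where $H^0(X,L)\otimes\mathcal O_X\to J$ is not surjective. Call $B$ *admissible* if every irreducible curve $C\subset X$ satisfies one of the following:

- $B\cdot C\ge R\cdot C$;
- $C\not\subset\Sigma$ and $B\cdot C\ge L\cdot C$.

Thus $B=R$ is always admissible, and $B=L$ is admissible when $L$ is very ample.

**Theorem A.** *Let $L$ be any ample line bundle, and let $1\le k\le n$.*

1. *$T_k(B)\ge0$ for every admissible $B$. In particular, $T_k(R)\ge0$.*
2. *If $\delta\le2$, then $T_k(B)=R(B-R)^{k-1}$ for every $B$.*
3. *If $\delta\ge3$, then $T_k(R)\ge\varepsilon L^k$ for some $\varepsilon>0$.*

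*Hence, for each $2\le k\le n$, we have $T_k(R)=0$ if and only if $\delta\le2$.*

Taking $L$ very ample, $a_i=1$ and $B=L$ gives the Li–Zheng inequalities $\sigma_k\ge0$. Our conclusion is pseudoeffectivity; we do not claim smooth nonnegative representatives for general $L$.

For $k=2$ and $B=R$, Theorem A says that every polarized manifold satisfies

$$c_2(X)\le 2K^2+3aKL+\Big(a^2+\sum_{i<j}a_ia_j\Big)L^2.\tag{4}$$

The correction is necessary and sharp. Let $X\to\mathbb P^n$ be a double cover branched along a smooth hypersurface of degree $2b$, with $L$ the pullback of $\mathcal O(1)$ and all $a_i=1$. Then $R=bL$, and part 2 gives

$$\sigma_k=b(1-b)^{k-1}L^k,\qquad T_2(R-\epsilon L)=-\epsilon bL^2 .$$

So $\sigma_k\ge0$ fails for all even $k$ when $b\ge2$, and $R$ cannot be replaced by $R-\epsilon L$ for any $\epsilon>0$. Equality also occurs for some $L$ with base points. An example is $L=-K$ on a del Pezzo surface of degree one, with $(a_i)=(1,1,2)$.

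The second main result of [LZ1] is the inequality $c_2(J)R^{n-2}\le R^n$ for very ample $L$. It extends as follows.

**Theorem B.** *Let $L$ be ample and globally generated, with $L^n\ge2$. Take all $a_i=1$, so that $R=K+(n+1)L=c_1(J)$. If $B$ is admissible and $B-L$ is nef, then*

$$0\le c_k(J)\le (R+B-L)\,c_{k-1}(J)\qquad(2\le k\le n).$$

*The choice $B=R$ is always allowed. It gives*

$$c_k(J)\le R(2R-L)^{k-1},$$

*and for each $2\le k\le n$ equality holds here if and only if $L^n=2$, that is, $(X,L)$ is a double cover of $(\mathbb P^n,\mathcal O(1))$.*

Since $2(n+1)c_2(J)-nR^2=2(n+1)c_2(X)-nK^2$, the case $k=2$ reads

$$2(n+1)c_2(X)-nK^2\le(3n+4)R^2-2(n+1)RL .$$

Thus $(n+2)^3$ in (2) can be replaced by $3n+4$. Double covers with $b\to\infty$ show that this constant is optimal.

Below, $[t^k]$ denotes the coefficient of $t^k$ in a power series.

**Corollary C.** *Let $L$ be ample and globally generated, and suppose $K\equiv\kappa L$ with $\kappa\ge-1$. Put $b=n+1+\kappa$. For $2\le k\le n$,*

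$$\frac{(-1)^kc_k(X)L^{n-k}}{L^n}\le [t^k]\,\frac{(1-t)^{n+1}(1-bt)}{1-2bt},$$

*with equality if and only if $L^n=2$. If $L$ is very ample, the right side can be replaced by $[t^k]\,(1-t)^{n+2}/(1-(b+1)t)$. Equality then holds if and only if $L$ embeds $X$ as a hypersurface.*

In particular, if $K$ is ample and globally generated, then

$$c_2K^{n-2}\le\frac{3n^2+11n+12}{2}\,K^n .$$

Equality holds exactly for double covers of $\mathbb P^n$ branched in degree $2n+4$. For $n=2$ this bound also follows from Noether's inequality. For $n=3$ the constant $391$ of (3) becomes $36$, and we also get the sharp bound $-\chi_{\rm top}(X)\le326K^3$.

**Corollary D.** *If $X$ admits a finite morphism to an abelian variety, then $0\le c_k(\Omega_X)\le2K\,c_{k-1}(\Omega_X)$ for $2\le k\le n$. In particular,*

$$0\le(-1)^n\chi_{\rm top}(X)\le2^{n-1}K^n .$$

*The upper bound is attained by smooth double covers of abelian varieties.*

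For $n=2$ this is Severi's inequality $c_2\le2K^2$, proved under weaker hypotheses by Manetti [Ma] and Pardini [Pa]. The higher-dimensional Severi inequality of Barja [Ba] and Zhang [Zh] concerns a different invariant, $\chi(X,K)$.

### 1.3. Method

When $L$ is not very ample, $J$ need not be nef. Theorem 3.1 bounds how negative its quotients on curves can be, and the bound does not depend on their rank. We prove it by taking Wronskians of sections of high powers of $L$ along a weighted thickening of the curve.

Asymptotic determinant arguments of this general kind appear in [CH] and [FW]. When $a_i=1$, the class $T_2(R)$ is Thom's cusp class of the finite map $(f_0:\dots:f_n)$. Bounding $c_2$ by such a count is in the spirit of Severi's argument, discussed in [Ma]. Here the finite map may have arbitrary singularities.

We will often use the following fact, which follows by perturbing nef classes to ample ones.

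**(P)** If $\nu:Y\to X$ is a morphism from a projective scheme of pure dimension and $N_1,\dots,N_l$ are nef $\mathbb Q$-Cartier classes on $Y$, then $\nu_*(N_1\cdots N_l\cap[Y])\ge0$. In particular, multiplication by a nef class preserves $\ge$.

## 2. The cone over $X$

Put $r=n+1$ and

$$S=\bigoplus_{q\ge0}H^0(X,qL),\qquad S_{\le t}=\bigoplus_{q\le t}S_q,\qquad P=\mathbb C[f_0,\dots,f_n].$$

The ring $S$ is a normal domain of dimension $r$. The $f_i$ vanish simultaneously only at the vertex of $\operatorname{Spec}S$. Hence $P$ is a polynomial ring and $S$ is a finite $P$-module. Fix $t_0\ge0$ such that $S_{\le t_0}$ generates this module.

For $\alpha\in\mathbb N^r$ write $|\alpha|=\sum\alpha_i$ and $\|\alpha\|=\sum a_i\alpha_i$. Let $\mu(t)=\#\{\alpha:\|\alpha\|\le t\}$. Then

$$\mu(t)=\frac{t^r}{a_0\cdots a_n\,r!}+O(t^{r-1}),\qquad \dim S_{\le t}=\frac{\delta\,t^r}{a_0\cdots a_n\,r!}+O(t^{r-1}).\tag{5}$$

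So $S$ has rank $\delta$ over $P$.

Let $\hat X$ be $\operatorname{Spec}S$ with the vertex removed. It is the total space of $L^{-1}$ minus the zero section, and is a principal $\mathbb C^*$-bundle over $X$. Its cotangent bundle descends to a bundle $E$ of rank $r$ on $X$, with

$$0\to\Omega_X\to E\to\mathcal O_X\to0,\qquad E\otimes L\cong J.$$

For $h\in S_q$, the differential $dh$ is a section of $E\otimes L^q$. For $q=1$ it is the first jet of $h$. Define

$$\mathcal F=\operatorname{coker}\Big(\bigoplus_{i=0}^nL^{-a_i}\xrightarrow{(df_i)}E\Big).$$

**Lemma 2.1.** *The locus where the fibre of $\mathcal F$ has dimension at least $c$ has codimension at least $c$ in $X$.*

*Proof.* Let $Y$ be a component of the preimage of this locus in $\hat X$. The map $f=(f_i):\hat X\to\mathbb C^r$ has finite fibres, so $f|_Y$ is an immersion at a general point of $Y$. At that point, $\dim Y\le\operatorname{rank}df\le r-c$. ∎

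**Lemma 2.2.** *There is an integer $M\ge1$ such that $\operatorname{ord}_o h\le Mt$ for all $o\in\hat X$, all $t\ge 0$ and all nonzero $h\in S_{\le t}$.*

*Proof.* Compactify the total space of $L^{-1}$ to a $\mathbb P^1$-bundle with divisor at infinity $D_\infty$, and fix a projective embedding of it. The polar divisor of $h$ is at most $tD_\infty$. So the zero divisor of $h$ has degree at most $t\deg D_\infty$, and this degree bounds its multiplicity at every point. ∎

Set $\eta=(a_0\cdots a_nM^{r+1})^{-1}>0$.

## 3. The positivity theorem

For a morphism $\gamma:C\to X$ from a smooth connected projective curve, we write $D\cdot C$ for $\deg\gamma^*D$.

**Theorem 3.1.** *Let $U$ be a locally free quotient of $\gamma^*\mathcal F$ of rank $j\ge0$. Then $2^j\le\delta$, and*

$$\deg U+R\cdot C\ \ge\ \eta\,(2^{-j}\delta-1)\,L\cdot C\ \ge\ 0 .$$

The proof rests on an interpolation estimate at a single point.

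**Lemma 3.2.** *Let $(\mathcal O,\mathfrak m)$ be the local ring of a point $o\in\hat X$. Let $\mathfrak q$ be an ideal with $\mathfrak m^2\subset\mathfrak q\subset\mathfrak m$ that contains all $\phi_i:=f_i-f_i(o)$. Put $j=\dim\mathfrak m/\mathfrak q$. Then $2^j\le\delta$. Moreover, $\mathcal O/\mathfrak q^m$ has a basis consisting of images of homogeneous elements of $S$ whose degrees have sum*

$$w_m\le\big(2^ja-\eta(\delta-2^j)\big)\frac{m^{r+1}}{(r+1)!}+O(m^r).$$

*Proof.* Choose local coordinates $x_1,\dots,x_j,y_1,\dots,y_{r-j}$ such that $\mathfrak q=(x)^2+(y)$. Give each $x_i$ weight $1$ and each $y_i$ weight $2$. Then $\mathfrak q^m$ consists of the functions of weighted order at least $2m$.

Put $A_m=\mathcal O/\mathfrak q^m$, and let $\rho_m(t)$ be the rank of $S_{\le t}\to A_m$. The map $S\to A_m$ is onto, because $\hat X$ is open in $\operatorname{Spec}S$. Choosing basis elements greedily in order of increasing degree, we get a basis with

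$$w_m=\sum_{t\ge0}\big(\dim A_m-\rho_m(t)\big).\tag{6}$$

*Step 1: a lower bound for $\rho_m$.* We have $P=\mathbb C[\phi_0,\dots,\phi_n]$, so $S=\sum_\alpha\phi^\alpha S_{\le t_0}$. Also $\phi^\alpha\in S_{\le\|\alpha\|}$. Therefore $S_{\le t+t_0}$ maps onto $A_m/(\phi^\alpha:\|\alpha\|>t)$, and

$$\rho_m(t+t_0)\ge\dim A_m/(\phi^\alpha:\|\alpha\|>t).\tag{7}$$

*Step 2: deformation of the $\phi_i$.* Let

$$(\psi_0,\dots,\psi_n)=(x_1^2,\dots,x_j^2,y_1,\dots,y_{r-j}),\qquad g_i=\phi_i+z\psi_i\quad(z\in\mathbb C).$$

The dimension of $A_m/(g^\alpha:\|\alpha\|>t)$ is the corank of a matrix depending polynomially on $z$. So its value at $z=0$ is at least its value at general $z$. We compute the latter.

Let $\bar g_i\in\mathbb C[x,y]$ be the part of $g_i$ of weight $2$. For weighted homogeneous polynomials of fixed weights, having the origin as the only common zero is an open condition. It holds for the $\psi_i$, and $z^{-1}\bar g_i\to\psi_i$ as $z\to\infty$. So it holds for the $\bar g_i$ when $z$ is general.

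For such $z$, the ring $\mathbb C[x,y]$ is a graded free module over the polynomial ring $\mathbb C[\bar g_0,\dots,\bar g_n]$. The weights of a homogeneous basis have generating function

$$\frac{(1-\tau^2)^r}{(1-\tau)^j(1-\tau^2)^{r-j}}=(1+\tau)^j .$$

Thus there is a basis $v_1,\dots,v_{2^j}$ with weights $0\le\omega_l\le j$. The initial forms of the functions $v_lg^\alpha$ are a vector space basis of $\mathbb C[x,y]$. Hence the $v_lg^\alpha$ indexed by

$$\Lambda_m=\{(l,\alpha):\omega_l+2|\alpha|<2m\}$$

form a basis of $A_m$, and all the others vanish in $A_m$. The ideal $(g^\alpha:\|\alpha\|>t)$ of $A_m$ is spanned by the basis elements with $\|\alpha\|>t$. Together with (7), this gives

$$\rho_m(t+t_0)\ge\lambda_m(t):=\#\{(l,\alpha)\in\Lambda_m:\|\alpha\|\le t\}.\tag{8}$$

We have $\lambda_m(t)\le2^j\mu(t)$, with equality for fixed $t$ and large $m$. So (8) implies $\dim S_{\le t+t_0}\ge2^j\mu(t)$. By (5), $\delta\ge2^j$.

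*Step 3: summation.* We have $\dim A_m=\#\Lambda_m=O(m^r)$. So (6) gives

$$w_m\le t_0\,\#\Lambda_m+\sum_{t\ge0}\big(\#\Lambda_m-\lambda_m(t)\big)-\sum_{t\ge0}\big(\rho_m(t+t_0)-\lambda_m(t)\big).$$

The first sum equals

$$\sum_{(l,\alpha)\in\Lambda_m}\|\alpha\|=2^ja\,\frac{m^{r+1}}{(r+1)!}+O(m^r).$$

All terms of the second sum are nonnegative by (8). If $M(t+t_0)<m$, then $S_{\le t+t_0}\to A_m$ is injective by Lemma 2.2, since $\mathfrak q^m\subset\mathfrak m^m$. By (5), the second sum is therefore at least

$$\sum_{0\le t<m/M-t_0}\big(\dim S_{\le t+t_0}-2^j\mu(t)\big)=\eta(\delta-2^j)\frac{m^{r+1}}{(r+1)!}+O(m^r).$$

This proves the lemma. ∎

*Proof of Theorem 3.1.* Let $\hat C=C\times_X\hat X$, and let $\mathcal X=(\hat C\times\hat X)/\mathbb C^*$, with the diagonal action. The projection $\pi:\mathcal X\to C$ is a Zariski locally trivial bundle with fibre $\hat X$. The graph of $\hat C\to\hat X$ descends to a section of $\pi$. Its ideal $I$ satisfies $I/I^2=\gamma^*E$.

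Regard $U$ as a quotient of $\gamma^*E$, with kernel $N$. Define

$$\mathfrak b=\ker(I\to I/I^2\to U),\qquad \mathcal B_m=\pi_*(\mathcal O_{\mathcal X}/\mathfrak b^m).$$

Near any point of the section there are fibre coordinates $x,y$ in which $I=(x,y)$ and $\mathfrak b=(x)^2+(y)$. So $\mathcal B_m$ is a vector bundle on $C$. It has a local basis given by the monomials $x^\beta y^{\beta'}$ with $|\beta|+2|\beta'|<2m$.

Filter $\mathcal B_m$ by powers of $I$, and then filter each graded piece by the number of factors from $N$. The resulting pieces are

$$\operatorname{Sym}^pU\otimes\operatorname{Sym}^lN,\qquad p+2l<2m .$$

The simplex $|\beta|+2|\beta'|\le2m$ has volume $2^jm^r/r!$. Its barycentre has coordinates $\beta_i=2m/(r+1)$ and $\beta'_i=m/(r+1)$. Summing Chern roots, and using $\deg U+\deg N=K\cdot C$, we get

$$\begin{aligned}\deg\mathcal B_m&=2^j(2\deg U+\deg N)\frac{m^{r+1}}{(r+1)!}+O(m^r)\\&=2^j(\deg U+K\cdot C)\frac{m^{r+1}}{(r+1)!}+O(m^r).\end{aligned}\tag{9}$$

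An element $h\in S_q$ defines, through the second factor, a homogeneous function of degree $q$ on $\hat C\times\hat X$. This is a section of $\pi^*\gamma^*L^q$, and it induces a map $\gamma^*L^{-q}\to\mathcal B_m$.

Fix a point of $\hat C$, with images $c\in C$ and $o\in\hat X$. This identifies the fibre of $\mathcal B_m$ at $c$ with $\mathcal O/\mathfrak q^m$, where $\mathfrak q=\ker(\mathfrak m\to U(c))$. The map induced by $h$ has value $h\bmod\mathfrak q^m$ at $c$. Since $U$ is a quotient of $\gamma^*\mathcal F$, every $f_i-f_i(o)$ lies in $\mathfrak q$.

Lemma 3.2 now gives $2^j\le\delta$ and a homogeneous basis $(h_l)$ of this fibre. The map

$$\bigoplus_l\gamma^*L^{-\deg h_l}\longrightarrow\mathcal B_m$$

is an isomorphism at $c$, so its determinant is nonzero. Hence

$$\deg\mathcal B_m+w_m\,L\cdot C\ge0 .$$

Insert (9) and the bound for $w_m$, divide by $2^jm^{r+1}/(r+1)!$, and let $m\to\infty$. This gives the theorem. ∎

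## 4. Proof of Theorem A

Let $p:\mathbb P(E)\to X$ be the bundle of one-dimensional quotients, and let $u=c_1(\mathcal O(1))$. Then $\dim\mathbb P(E)=2n$ and $p_*u^{n+i}=s_i$. We omit $p^*$ from the notation.

The subscheme $Z=\mathbb P(\mathcal F)\subset\mathbb P(E)$ is cut out by the $n+1$ sections $df_i$ of $\mathcal O(1)\otimes L^{a_i}$. Over the locus where $\mathcal F$ has fibre dimension $c\ge1$, the fibres of $Z\to X$ have dimension $c-1$. So $\dim Z\le n-1$ by Lemma 2.1. Therefore $Z$ is empty or a complete intersection of pure dimension $n-1$, and its class is $\prod_i(u+a_iL)$. Expanding in powers of $u$ gives

$$T_k(B)=p_*\big((u+B)^{k-1}\cap[Z]\big),\qquad p_*[Z]=R.\tag{10}$$

**Part 1.** By (P), it suffices to show that $u+B$ is nef on $Z$. A map from a smooth curve $C$ to $Z$ consists of a map $\gamma:C\to X$ and an invertible quotient $U$ of $\gamma^*\mathcal F$. We need $\deg U+B\cdot C\ge0$.

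If $B\cdot C\ge R\cdot C$, which includes the case of constant $\gamma$, this follows from Theorem 3.1. Otherwise $\gamma(C)\not\subset\Sigma$ and $B\cdot C\ge L\cdot C$. Then the quotient $U\otimes\gamma^*L$ of $\gamma^*J$ has a nonzero section, so $\deg U+L\cdot C\ge0$.

**Part 2.** If $\delta=1$, then $S=P$ because $P$ is normal. So $\mathcal F=0$ and $Z=\emptyset$. By (10), both sides of the claimed identity vanish.

Suppose $\delta=2$. Since $S$ is normal, its trace-zero part is a reflexive graded $P$-module of rank one, and hence is free. Thus $S=P[z]/(z^2-F)$, with $z$ homogeneous of some degree $b$. The conormal sequence of this hypersurface, away from the vertex, descends to

$$0\to L^{-2b}\to L^{-b}\oplus\bigoplus_iL^{-a_i}\to E\to0.\tag{11}$$

Taking determinants gives $R=bL$. The sequence also shows that $\mathcal F$ is a quotient of $L^{-b}$, so $u=-R$ on $Z$. Now (10) gives $T_k(B)=(B-R)^{k-1}R$.

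**Part 3.** Suppose $\delta\ge3$, and put $\epsilon=\eta/2$. Theorem 3.1 with $j=1$ shows that $u+R-\epsilon L$ is nef on $Z$. With $j=0$ it shows that $R-\epsilon L$ is nef on $X$. By (10) and (P),

$$T_k(R)\ge(\epsilon L)^{k-1}R\ge\epsilon^kL^k.\qquad∎$$

## 5. Proof of Theorem B

Here $a_i=1$ and $\delta=L^n\ge2$. By Fujita's theorem [Fuj], $K+nL$ is nef unless $(X,L)=(\mathbb P^n,\mathcal O(1))$. So $R-L$ is nef, and $B=R$ satisfies the hypotheses.

**Lemma 5.1.** *For any $\gamma:C\to X$, every locally free quotient $Q$ of $\gamma^*J$ satisfies $\deg Q+(B-L)\cdot C\ge0$.*

*Proof.* If $Q$ is generically generated by global sections, then $\deg Q\ge0$, and we are done because $B-L$ is nef. This covers the case where $\gamma$ is constant or $\gamma(C)\not\subset\Sigma$. So we may assume $B\cdot C\ge R\cdot C$.

Let $G\subset Q$ be the saturation of the subsheaf generated by the $df_i$. It is generically globally generated, so $\deg G\ge0$, and we may assume $G\ne Q$. Then $Q/G=U\otimes\gamma^*L$ for a locally free quotient $U$ of $\gamma^*\mathcal F$ of rank $j\ge1$. Theorem 3.1 gives

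$$\deg Q\ge-R\cdot C+jL\cdot C\ge-(B-L)\cdot C.\qquad∎$$

**The polar schemes.** Let $W$ be the span of $f_0,\dots,f_n$. At each point, the kernel and cokernel of $W\to J(x)$ have the same dimension. By Lemma 2.1, the set

$$\{(x,[h]):0\ne h\in W,\ dh(x)=0\}\subset X\times\mathbb P^n$$

has dimension at most $n-1$. Its part lying over a general linear subspace of codimension $k-1$ in $\mathbb P^n$ has dimension at most $n-k$.

Replace $(f_i)$ by a general basis of $W$. For $1\le k\le n$, let $D_k$ be the zero scheme of

$$\zeta_k=df_0\wedge\dots\wedge df_{n+1-k}\in H^0\big(X,\textstyle\bigwedge^{n+2-k}J\big).$$

The dimension count shows that $\dim D_k\le n-k$, which is the expected dimension. A degeneracy scheme of expected dimension in a smooth variety is Cohen–Macaulay, and its class is given by the Thom–Porteous formula [Ful, Theorem 14.4]. So $D_k$ is empty or Cohen–Macaulay of pure codimension $k$, and

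$$c_k(J)=[D_k]\ge0 .$$

Since $\zeta_k$ is a wedge factor of $\zeta_{k-1}$, we have $D_k\subset D_{k-1}$ as schemes.

**A nef class.** Fix $k\ge2$, and write $[D_{k-1}]=\sum m_Y[Y]$ as a sum over irreducible components. No $Y$ is contained in $D_k$. Let $\nu_Y:\tilde Y\to Y$ be the normalized blow-up of the ideal of $D_k$ on $Y$. This ideal pulls back to $\mathcal O(-\Delta_Y)$ for an effective Cartier divisor $\Delta_Y$.

The section $\zeta_k$ defines a line subbundle $\mathcal O(\Delta_Y)\subset\nu_Y^*\bigwedge^{n+2-k}J$. It is spanned by decomposable vectors on a dense open set, hence everywhere, because the Grassmann bundle is closed. So it is the determinant of a subbundle of $\nu_Y^*J$. The quotient by this subbundle has first Chern class $\nu_Y^*R-\Delta_Y$.

By Lemma 5.1, the class $\nu_Y^*(R+B-L)-\Delta_Y$ is nef on $\tilde Y$. Then (P) gives

$$(R+B-L)\,c_{k-1}(J)\ge\sum_Ym_Y\,\nu_{Y*}[\Delta_Y].\tag{12}$$

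**Comparison of multiplicities.** We show that the effective cycle on the right of (12) is at least $[D_k]$. Let $V$ be a component of $D_k$. Let $A$ be the local ring of $D_{k-1}$ at the generic point of $V$, and let $\mathfrak a\subset A$ be the ideal of $D_k$. The ring $A$ is one-dimensional and Cohen–Macaulay.

Only finitely many points of the varieties $\tilde Y$ lie over the generic point of $V$. A general $\mathbb C$-linear combination $g$ of generators of $\mathfrak a$ generates $\mathcal O(-\Delta_Y)$ at all of them. In particular $g$ lies in no minimal prime of $A$, so it is a nonzerodivisor. By [Ful, Proposition 1.4 and Lemma A.2.7], the coefficient of $V$ on the right of (12) is

$$\sum_{Y\supset V}m_Y\operatorname{ord}_V(g|_Y)=\operatorname{length}(A/gA)\ge\operatorname{length}(A/\mathfrak a).$$

The last number is the coefficient of $V$ in $[D_k]$. This proves $c_k(J)\le(R+B-L)c_{k-1}(J)$.

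**Iteration and equality.** Put $H=2R-L=L+2(R-L)$. Then

$$RH^{k-1}-c_k(J)=\sum_{i=2}^kH^{k-i}\big(Hc_{i-1}(J)-c_i(J)\big),$$

and every summand is $\ge0$. By (10),

$$T_2(B)=\sigma_2+(B-L)R=(R+B-L)R-c_2(J).\tag{13}$$

So the summand with $i=2$ is $H^{k-2}T_2(R)$. If $L^n\ge3$, it is at least $\varepsilon L^k$ by Theorem A, and the inequality is strict.

If $L^n=2$, then $R=bL$, and (11) gives $c(J)=(1-(b-1)L)/(1-(2b-1)L)$. Hence $c_k(J)=RH^{k-1}$. ∎

## 6. Proofs of the corollaries

*Proof of Corollary C.* Since $\kappa\ge-1$, the pair $(X,L)$ is not $(\mathbb P^n,\mathcal O(1))$, so $L^n\ge2$. We have $R\equiv bL$ with $b\ge n$. For the first assertion take $B=R$ and $\theta=2b-1$. For the second take $B=L$ and $\theta=b$. In both cases $R+B-L\equiv\theta L$ and $\theta\ge n$.

For $1\le i\le n$ put

$$d_i=b\theta^{i-1}-\frac{c_i(J)L^{n-i}}{L^n}.$$

Then $d_1=0$, and Theorem B gives $d_i\ge\theta d_{i-1}\ge0$ for $i\ge2$. Since $E=J\otimes L^{-1}$,

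$$c(\Omega_X)=\sum_ic_i(J)(1-L)^{n+1-i}.$$

Replacing $L$ by $t$, and $c_i(J)$ by $b\theta^{i-1}t^i$ for $i\ge1$, turns the right side into

$$\Phi(t)=(1-t)^{n+1}\,\frac{1-(\theta+1-b)t}{1-(\theta+1)t}$$

modulo $t^{n+1}$. In each case this is the series in the statement. Therefore

$$[t^k]\Phi-\frac{(-1)^kc_k(X)L^{n-k}}{L^n}=\sum_{i=2}^k(-1)^{k-i}v_i,\qquad v_i=\binom{n+1-i}{k-i}d_i .$$

For $3\le i\le k$ we have

$$0\le v_{i-1}\le\frac{n+2-i}{(k+1-i)\,\theta}\,v_i\le\frac{n-1}{n}\,v_i .$$

So the alternating sum is at least $v_k/n=d_k/n\ge0$. This proves both inequalities.

Equality forces $d_k=0$, hence $d_2=0$. By (13), this means $T_2(B)L^{n-2}=0$.

- If $B=R$, Theorem A gives $L^n=2$.
- If $B=L$, the nonnegative form representing $\sigma_2$ has mass zero, so $\sigma_2=0$. Then $X$ is a hypersurface by [LZ1, Theorem 2.2].

Conversely, in these two cases $c(\Omega_X)=\Phi(L)$, by (11) and by the conormal sequence of a hypersurface respectively. ∎

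*Proof of Corollary D.* We use Pardini's covering trick [Pa]. Let $\varphi:X\to A$ be a finite morphism to an abelian variety, and let $H$ be very ample on $A$. Let $X_m$ be a connected component of the base change of $X$ by multiplication by $m$ on $A$. It comes with an étale cover $\pi_m:X_m\to X$ and a finite map $\varphi_m:X_m\to A$.

The bundle $L_m=\varphi_m^*H$ is ample and globally generated, and $L_m\equiv m^{-2}\pi_m^*\varphi^*H$. Also $X_m\not\cong\mathbb P^n$. Apply Theorem B to $(X_m,L_m)$ with $B=R$, push forward to $X$, and divide by $\deg\pi_m$. This gives the same inequalities on $X$, with $L$ formally replaced by $m^{-2}\varphi^*H$. Letting $m\to\infty$ gives

$$0\le c_k(\Omega_X)\le2K\,c_{k-1}(\Omega_X).$$

The same limit, applied to the nef classes $K_{X_m}+nL_m$, shows that $K$ is nef. So we may iterate to get $c_n(\Omega_X)\le2^{n-1}K^n$.

For a smooth double cover of an abelian variety, $c(\Omega_X)=(1-K)/(1-2K)$, so equality holds. ∎

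## 7. Equality in the very ample case

Theorem A settles the equality case for $B=R$. For completeness we also settle it for $B=L$ very ample, which answers [LZ2, Question 1.2]. Unlike the preceding results, this needs only classical projective geometry (compare [Jo], [FH]).

**Proposition 7.1.** *Let $L$ be very ample and $2\le k\le n$. Then $\sigma_k=0$ if and only if sections of $L$ embed $X$ in $\mathbb P^{n+k-1}$.*

*Proof.* Take any embedding $X\subset\mathbb P^N$ by sections of $L$. Then $\mathbb P(J)$ is the set of pairs $(x,z)$ with $z$ in the embedded tangent space $\mathbb T_xX$. It maps onto the tangent variety $\operatorname{Tan}X$. If $\xi$ is the pullback of the hyperplane class, then $\sigma_k=p_*\xi^{n+k}$. So $\sigma_k=0$ if $\dim\operatorname{Tan}X<n+k$, and in particular if $N<n+k$.

Suppose $\dim\operatorname{Tan}X\ge n+k$. Consider triples $(x,z,\Lambda)$, where $\Lambda$ is a linear space of codimension $n+k$ and $z\in\mathbb T_xX\cap\Lambda$. They form an irreducible variety that dominates the Grassmannian of such $\Lambda$. On a dense open subset of this variety, $\mathbb T_xX\cap\Lambda=\{z\}$. Hence, for general $\Lambda$, the preimage of $\Lambda$ in $\mathbb P(J)$ has pure dimension $n-k$, and some component is generically finite onto its image in $X$. So $\sigma_k$ is the class of a nonzero effective cycle, and $\sigma_k\ne0$.

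Thus $\sigma_k=0$ implies $\dim\operatorname{Tan}X<n+k\le2n$. By [FH, Corollary 4], a tangent variety of dimension less than $2n$ equals the secant variety. If $N\ge n+k$, a general projection to $\mathbb P^{n+k-1}$ therefore embeds $X$. ∎
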